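# Exchangeable pairs in the uniform Wasserstein distance, and optimal rates in the functional de Jong theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler and Kasprzak (2021) used exchangeable pairs to compare a process with a Gaussian one through smooth test functions. We prove an abstract bound of this kind in the Wasserstein distance of the uniform norm. For bounded-degree local statistics, such as runs, it gives the rate $n^{-1/2}\log^{5/2}n$, which is optimal up to the power of the logarithm. We also prove a quantitative functional de Jong theorem for vectors of degenerate $U$-processes, in terms of a quantity $\delta$ made of fourth cumulants and influences. The optimal rate is $\delta^{1/4}$ for components of equal order. For distinct orders it is $\delta^{1/5}$, up to a factor $\sqrt{\log(1/\delta)}$.

## 1. Introduction

Exchangeable pairs entered normal approximation in Stein's monograph [St]. Reinert and Röllin [RR] adapted them to vectors, and Barbour [Ba] extended Stein's method to Brownian approximation. Döbler and Kasprzak [DK, Theorem 4.1] joined these developments. They bound $|\mathbb Eg(Y)-\mathbb Eg(Z)|$ for a process $Y$ admitting an exchangeable pair, a Gaussian process $Z$, and functionals $g$ with a Lipschitz second derivative.

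### 1.1 Motivation

Many statistics of a path, such as its supremum, are Lipschitz but not smooth. It is natural to ask whether exchangeable pairs can handle them at nearly the same rate.

The main application in [DK] concerns degenerate $U$-processes, and its conditions involve absolute values of the weights. Döbler, Kasprzak and Peccati [DKP] later proved convergence under fourth moment conditions. They left two points open: to obtain a rate, and to replace their reinforced Lindeberg condition by the original one of de Jong [dJ].

### 1.2 Contribution of the paper

1. **An abstract theorem for Lipschitz functionals** (Theorem 3.1). It applies to the pairs of [DK] on a finite time grid, with any centred Gaussian target.
2. **A nearly optimal rate under local dependence** (Theorem 4.1). The dependence need not respect the order of time.
3. **Optimal rates for degenerate $U$-processes** (Theorem 6.1 and Proposition 6.3). These settle both points left open in [DKP]. The tool is a coupling for vector martingales that loses no logarithm (Theorem 5.1).

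Three gaps remain. We do not determine the power of the logarithm in Theorem 4.1. We do not know whether the logarithm in Theorem 6.1(b) is needed. When some but not all orders coincide, our upper bound has only the exponent $1/8$.

### 1.3 Functional Stein's method

Barbour, Ross and Zheng [BRZ] pass from smooth to Lipschitz functionals by Gaussian smoothing; see also [BGRS]. Coutin and Decreusefond [CD] discretise time instead, and [CKD] extends their approach to mixing sequences. For Donsker's theorem, [BRZ] and [CD] do not get beyond order $n^{-1/6}$.

We also use Gaussian smoothing. We borrow the expansion along a Gaussian interpolation from Bonis [Bo], a symmetrisation from Fang and Koike [FK], and general antisymmetric functions from [Dö]. Our additional idea is to run the interpolation at a different speed on each time scale.

### 1.4 Strong approximation

For i.i.d. sums with exponential moments, the optimal rate is $n^{-1/2}\log n$ [KMT]. Chatterjee [Ch] reproved this for the simple random walk with Stein coefficients. Extensions such as [BLW] require dependence that decays with distance in time.

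Sharp moment bounds for independent summands are due to Sakhanenko [Sa], with multivariate versions in [Ei, GZ]. We claim no novelty for independent summands. For real martingales, Skorokhod embedding gives rates with a logarithmic factor [Ha]. Rates for quadratic forms appear in [Mi]. Recent Wasserstein bounds in the central limit theorem include [FKS, FSWW].

Our coupling uses two known devices: completing a martingale to an exact Gaussian vector, as in [EMZ], and carrying a variance lag as conditionally Gaussian noise, as in [BP]. We add a decomposition of that noise into layers.

### 1.5 Structure of the paper

Section 2 fixes notation. Section 3 proves the abstract theorem, and Section 4 applies it to locally dependent sums. Section 5 constructs the coupling. Section 6 treats $U$-processes, with technical lemmas deferred to Section 7.

## 2. Notation

We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|x\|=\sup_{t\in[0,1]}|x(t)|$ for paths, and $\|\cdot\|_r$ for the $L^r$ norm. Put $\mathbb E^X=\mathbb E[\,\cdot\mid X]$ and
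$$\mathcal W_r(Y,Z)=\inf_{\text{couplings}}\big(\mathbb E\|Y-Z\|^r\big)^{1/r}.$$
The Lévy–Prokhorov distance satisfies $\pi\le\mathcal W_r^{r/(r+1)}$. Constants $c,C>0$ depend only on $d$ and, where relevant, on the orders of the $U$-statistics, unless stated otherwise.

The *partial sum process* of $\xi_1,\dots,\xi_n\in\mathbb R^d$ is $t\mapsto\sum_{k\le nt}\xi_k$. The $q$-variation of a sequence is
$$\|x\|_{(q)}=\sup_{k_0<k_1<\cdots}\Big(\sum_l|x_{k_{l+1}}-x_{k_l}|^q\Big)^{1/q}.$$
A nonnegative function $\omega$ of intervals is *superadditive* if $\omega(I)+\omega(I')\le\omega(I\cup I')$ for adjacent $I,I'$.

For independent $X_1,X_2,\dots$, the operator $\mathbb E_i$ integrates out $X_i$, and $Q_i=1-\mathbb E_i$. Their products over $i\in J$ are $\mathbb E_J$ and $Q_J$.

**Haar coordinates.** Let $n=2^L\ge2$. For a dyadic interval $I$ of length $|I|\ge2/n$, let $h_I(k)$ be $1$ or $-1$ when $k/n$ lies in the left or right half of $I$, and $0$ otherwise. Add one more index $I$ with $|I|=1$ and $h_I\equiv1$. These $n$ indices form $L+1$ *levels*: one for each length, and one for the added index.

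A partial sum path $x$ with increments $x_k$ has coordinates $x_I=\sum_kh_I(k)x_k$. Then $x=\sum_Ix_Is_I$, where $0\le s_I\le1$ and the $s_I$ of one level have disjoint supports. Hence
$$\|x\|\le\sum_{\text{levels}}\max_I|x_I|,\qquad |x|_H:=\Big(\sum_I|x_I|^2\Big)^{1/2}\le\sqrt{L+1}\sum_k|x_k|.\tag{2.1}$$
If $N$ has independent standard normal coordinates, each component of $N(k/n)$ has variance at most $L+1$. Therefore
$$\mathbb E\|N\|\le CL.\tag{2.2}$$

## 3. An abstract approximation theorem

Here $\|\cdot\|$ may be any norm on a finite-dimensional space, for example the uniform norm on step paths. Let $(X,X')$ be exchangeable, and put $Y=y(X)$, $Y'=y(X')$ and $\Delta=Y'-Y$. Let $G=G(X,X')=-G(X',X)$ take values in the same space as $Y$. Assume $\mathbb E[\|Y\|+\|G\|(1+\|\Delta\|)]<\infty$, and define
$$R=Y+2\,\mathbb E^XG,\qquad S=\mathbb E^X[G\Delta^\top].$$
Let $\Gamma$ be an independent standard normal vector. With dots denoting derivatives in $t$, put
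$$\phi_t(u,\gamma)=e^{tu\cdot\gamma-t^2|u|^2/2},\qquad\psi=\phi_1-\phi_0-\tfrac12(\dot\phi_0+\dot\phi_1).$$

**Theorem 3.1.** *Let $Z\sim\mathcal N(0,\Sigma)$ and $N\sim\mathcal N(0,K)$. Let $(A_s)_{0\le s\le1}$ be a continuous, piecewise $C^1$ path of matrices from the identity to $0$. Suppose that every $K_s=\Sigma+K-A_s\Sigma A_s^\top$ is positive definite. Then*
$$\mathcal W_1(Y,Z)\le2\mathbb E\|N\|+\int_0^1\mathbb E\big\|\dot A_s(\epsilon_{1,s}+\epsilon_{2,s}+R)\big\|\,ds,$$
*where*
$$\epsilon_{1,s}=\mathbb E^{X,\Gamma}\big[G\,\psi(K_s^{-1/2}A_s\Delta,\Gamma)\big],\qquad\epsilon_{2,s}=(S-\Sigma)A_s^\top K_s^{-1/2}\Gamma.$$

**Remark.** The setting of [DK, Theorem 4.1] is $X=\mathbf Y_n$ and $G=\Delta\Lambda_n$. Their remainder is then $R_f=Df(Y)[R]$. The terms $\epsilon_{1,s}$, $\epsilon_{2,s}$ and $R$ correspond to their three error terms.

*Proof.* **Step 1.** By Kantorovich duality and mollification, it suffices to bound $\mathbb Eg(Y)-\mathbb Eg(Z)$ for smooth $1$-Lipschitz $g$ with bounded Hessian. Let $U_s=A_sY+K_s^{1/2}\Gamma$. Then $U_0$ and $U_1$ are distributed as $Y+N$ and $Z+N$, with independent summands. This accounts for $2\mathbb E\|N\|$. Gaussian integration by parts gives
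$$\frac{d}{ds}\mathbb Eg(U_s)=\mathbb E\big[\nabla g(U_s)\cdot\dot A_s(Y-\Sigma A_s^\top K_s^{-1/2}\Gamma)\big].\tag{3.1}$$

**Step 2.** Fix $s$. Put $f(y)=\dot A_s^\top\mathbb E\nabla g(A_sy+K_s^{1/2}\Gamma)$ and $F(t)=G\cdot f(Y+t\Delta)$. Interchanging $X$ and $X'$ turns $F(t)$ into $-F(1-t)$. Hence $\mathbb EF(1)=-\mathbb EF(0)$ and $\mathbb EF'(1)=\mathbb EF'(0)$. It follows that
$$\mathbb E[(Y-R)\cdot f(Y)]=-2\mathbb EF(0)=\mathbb EF'(0)+\mathbb E\big[F(1)-F(0)-\tfrac12(F'(0)+F'(1))\big].$$
With $u=K_s^{-1/2}A_s\Delta$, a shift of $\Gamma$ gives
$$F(t)=\mathbb E^{X,X'}\big[\phi_t(u,\Gamma)\,\nabla g(U_s)\cdot\dot A_sG\big].$$
Since $\dot\phi_0=u\cdot\Gamma$, we obtain
$$\mathbb E[\nabla g(U_s)\cdot\dot A_sY]=\mathbb E\big[\nabla g(U_s)\cdot\dot A_s(R+SA_s^\top K_s^{-1/2}\Gamma+\epsilon_{1,s})\big].$$
Insert this in (3.1) and integrate. ∎

To apply the theorem we use, for $q\ge2$,
$$\mathbb E|\psi(u,\Gamma)|\le C\min(|u|,|u|^3),\qquad\|\psi(u,\Gamma)\|_q\le Cq^{3/2}|u|^3\quad\text{if }q|u|^2\le1.\tag{3.2}$$
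To see this, note that $\psi=-\frac12\int_0^1t(1-t)\,\partial_t^3\phi_t\,dt$. Also $\partial_t^k\phi_t=|u|^k\mathrm{He}_k(\zeta)\phi_t$, where $\mathrm{He}_k$ is the Hermite polynomial and $\zeta=u\cdot\Gamma/|u|-t|u|$. Under $\phi_t\,d\mathbb P$, the variable $\zeta$ is standard normal. The cases $k=1,3$ give the first bound. For the second, use $\phi_t^q=e^{q(q-1)t^2|u|^2/2}\phi_{qt}$. Under $\phi_{qt}\,d\mathbb P$, the variable $\zeta$ has unit variance and mean $(q-1)t|u|\le\sqrt q$.

### 3.1 An arbitrary Gaussian target

**Corollary 3.2.** *Let $K$ be positive definite. Put $\nu=\mathbb E\|K^{1/2}\Gamma\|$, and let $\theta$ be the operator norm of $K^{-1/2}(S-\Sigma)K^{-1/2}$. For $2\le p\le4$ and an absolute constant $C$,*
$$\mathcal W_1(Y,Z)\le C\nu^{1-1/p}\Big(\mathbb E\big[\|G\|\,|K^{-1/2}\Delta|^{p-1}\big]\Big)^{1/p}+C\nu(\mathbb E\theta)^{1/2}+\mathbb E\|R\|.$$

*Proof.* Use Theorem 3.1 with $A_s=(1-s)\mathrm{Id}$ and $\varepsilon^2K$ in place of $K$, so that $K_s\succeq\varepsilon^2K$. Given $X$, the vector $\epsilon_{2,s}$ is centred Gaussian with covariance at most $\varepsilon^{-2}\theta^2K$. Write $b=\mathbb E[\|G\||K^{-1/2}\Delta|^{p-1}]$. By (3.2),
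$$\mathcal W_1(Y,Z)\le2\varepsilon\nu+Cb\varepsilon^{1-p}+\nu\,\mathbb E\theta/\varepsilon+\mathbb E\|R\|.$$
Take $\varepsilon=(b/\nu)^{1/p}+(\mathbb E\theta)^{1/2}$, or let $\varepsilon\downarrow0$ if this vanishes. ∎

For step paths, one can take $K$ to be the identity in Haar coordinates. Then $\nu\le CL$ and $|K^{-1/2}\Delta|=|\Delta|_H$. The case $p=3$ uses third moments, as [DK] does.

### 3.2 A Brownian target

Let $n=2^L$, and let $Z$ be standard $d$-dimensional Brownian motion sampled on the grid. In Haar coordinates its covariance has blocks $\Sigma_{IJ}=|I|\mathbf 1_{\{I=J\}}\mathrm{Id}$.

**Corollary 3.3.** *Suppose that $R=0$ and $|\Delta|_H\le b$ almost surely, where $b>0$. Put*
$$\theta_*=\max_I\Big(\frac1{|I|}\sum_J|S_{IJ}-\Sigma_{IJ}|^2\Big)^{1/2},\qquad\eta=\max_I\frac{\mathbb E^X|G_I|}{|I|}.$$
*Then*
$$\mathcal W_1(Y,Z)\le CL^{3/2}(b+\mathbb E\theta_*)+CL^{7/4}(b^3\,\mathbb E\eta)^{1/2}.$$

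*Proof.* Put $q=L+1$ and let $\rho\ge qb^2$. In Haar coordinates take $K=\rho\,\mathrm{Id}$, and let $A_s$ multiply coordinate $I$ by $a_I=(1-s/|I|)_+$. Then $K_s$ is diagonal with entries $k_I=\rho+|I|(1-a_I^2)$, and
$$a_I^2/k_I\le(\rho+s)^{-1},\qquad|\dot a_I|=|I|^{-1}\mathbf 1_{\{s<|I|\}}.$$
In particular $u=K_s^{-1/2}A_s\Delta$ satisfies $q|u|^2\le1$. Condition on $X$ and take $L^q$ norms in $\Gamma$. Gaussian moments, Minkowski's inequality and (3.2) give
$$\|(\epsilon_{2,s})_I\|_q\le C\theta_*\sqrt{q|I|/s},\qquad\|(\epsilon_{1,s})_I\|_q\le Cq^{3/2}b^3(\rho+s)^{-3/2}|I|\eta.$$
The expected maximum over a level is at most $n^{1/q}\le2$ times the largest $L^q$ norm. Multiply by $|\dot a_I|$, integrate in $s$, and sum over levels using (2.1). Together with (2.2), this gives
$$\mathcal W_1(Y,Z)\le C\big(L\sqrt\rho+L^{3/2}\mathbb E\theta_*+L^{5/2}b^3\rho^{-1/2}\mathbb E\eta\big).$$
Choose $\rho=qb^2+L^{3/2}b^3\mathbb E\eta$. ∎

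## 4. Locally dependent sums and runs

Let $X_1,\dots,X_m$ be independent. For $k\le n$, let $\xi_k\in\mathbb R^d$ be a centred function of $(X_i)_{i\in J_k}$. Assume that $|\xi_k|\le D$, that $\#J_k\le D$, and that each $i$ belongs to at most $D$ of the sets $J_k$. Assume also that, for a positive definite $\Sigma_0$ and all integer intervals $I,J\subseteq[n]$,
$$\Big|\operatorname{Cov}\Big(\sum_{k\in I}\xi_k,\sum_{k\in J}\xi_k\Big)-\#(I\cap J)\,\Sigma_0\Big|\le D.\tag{4.1}$$

**Theorem 4.1.** *Let $n\ge2$, let $Y$ be the partial sum process of the $\xi_k/\sqrt n$, and let $B$ be standard Brownian motion. Then*
$$\mathcal W_1(Y,\Sigma_0^{1/2}B)\le C(d,D,\Sigma_0)\,\frac{\log^{5/2}n}{\sqrt n}.$$

The oscillation of $B$ between grid points gives a lower bound of order $\sqrt{\log n/n}$.

*Proof.* **Step 1.** After a linear map we may assume $\Sigma_0=\mathrm{Id}$. After appending independent Rademacher vectors we may assume $n=2^L$. Sampling $B$ on the grid costs $C\sqrt{L/n}$.

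Let $\tilde\xi_k$ be the sum over $j\ge1$ of $1/j$ times the order-$j$ Hoeffding component of $\xi_k$. It is bounded, depends only on $X_{J_k}$, and satisfies $\sum_iQ_i\tilde\xi_k=\xi_k$. Let $\tilde Y$ be the partial sum process of the $\tilde\xi_k/\sqrt n$.

Obtain $X'$ by resampling one uniformly chosen coordinate, and put $G=\frac m2(\tilde Y(X')-\tilde Y(X))$. Then $R=0$, so antisymmetry gives $\mathbb ES=\operatorname{Cov}(Y)$. The degree bounds and (2.1) give $b\le C\sqrt{L/n}$ and $\eta\le C\sqrt n$.

**Step 2.** We have $S_{IJ}=n^{-1}\sum_{k,l}h_I(k)h_J(l)\chi_{kl}$. Here $\chi_{kl}$ is a bounded function of $X_{J_k\cup J_l}$ that vanishes unless $J_k\cap J_l\ne\emptyset$.

By (4.1), $|\mathbb ES_{IJ}-\Sigma_{IJ}|\le C/n$. By the degree bounds, these quantities sum to at most $C|I|$ over each level of $J$. Thus
$$\sum_J|\mathbb ES_{IJ}-\Sigma_{IJ}|^2\le CL|I|/n.$$

For fixed $I$, the vector $(S_{IJ})_J$ depends on at most $Cn|I|$ of the $X_i$. Changing one of them moves it by at most $C\sqrt L/n$. By the Efron–Stein and bounded differences inequalities, its distance from its mean has $L^q$ norm at most $C\sqrt{qL|I|/n}$. Taking $q=L+1$ yields $\mathbb E\theta_*\le CL/\sqrt n$. Now apply Corollary 3.3. ∎

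**Example (runs).** The vector of success runs of fixed distinct lengths in [DK, Section 5] is stationary and finitely dependent on the discrete circle. Hence (4.1) holds with the long-run covariance $\Sigma_0$. This matrix is nonsingular: in any nonzero linear combination, the top Hoeffding component of the longest run present has variance of order $n$. So the rate $\sqrt{\log n/n}$ of [DK] extends to all Lipschitz functionals at the cost of a factor $\log^2n$.

The theorem also covers incomplete degenerate $U$-statistics with a fixed bounded kernel, on any hypergraph of bounded degree. Their summands are uncorrelated and have equal variances, so (4.1) holds in any order of summation.

## 5. A coupling for martingales

Let $\xi_1,\dots,\xi_n\in L^4$ be martingale differences in $\mathbb R^d$ for a filtration $(\mathcal F_k)$ with $\mathcal F_0$ trivial. Let $v_k$ be deterministic positive semidefinite matrices, and let $H_k$ be $\mathcal F_{k-1}$-measurable $d\times d$ matrices. Put
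$$\mathcal E_k=\sum_{l\le k}\big(\xi_l\xi_l^\top-v_l-H_lv_l-v_lH_l^\top\big),\qquad\mathcal H=\sum_k\operatorname{tr}(H_kv_kH_k^\top).$$

**Theorem 5.1.** *Let $Y$ and $Z$ be the partial sum processes of the $\xi_k$ and of independent $\zeta_k\sim\mathcal N(0,v_k)$. For $2\le r\le4\le q<\infty$,*
$$\mathcal W_r(Y,Z)\le C\sqrt q\,\Big\{\big\|(\|\mathcal E\|_{(q)}+\mathcal H)^{1/2}\big\|_r+\Big(\sum_k\mathbb E|\xi_k|^4\Big)^{1/4}\Big\}.$$

Except in Theorem 6.1(b), we use only $H_k=0$ and $q=r=4$. The proof keeps the coupling error conditionally Gaussian. It splits the error into layers, of which the large ones are rarely resampled.

*Proof.* Write $\mathcal B$ for the quantity in braces, which we may assume finite and positive.

**Step 1: embedding.** Using regular conditional laws, realise $(\xi_k,H_{k+1})$ as a function of the first $k$ unit increments of a real Brownian motion. Let $M_t$ be the conditional expectation of $\sum_k\xi_k$ in its filtration. Then $M$ is continuous and $M_k-M_{k-1}=\xi_k$.

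Put $\tau_k=\langle M\rangle_k-\langle M\rangle_{k-1}$ and $\tilde v_k=(\mathrm{Id}+H_k)v_k(\mathrm{Id}+H_k)^\top$. The Burkholder–Davis–Gundy inequality gives $\mathbb E(\operatorname{tr}\tau_k)^2\le C\mathbb E|\xi_k|^4$. The $\tau_k-\xi_k\xi_k^\top$ are martingale differences. Lépingle's inequality [Le] states that $\mathbb E\|N\|_{(4)}^2\le C\mathbb E|N_n|^2$ for every martingale $N$. Consequently $\tilde{\mathcal E}_k=\sum_{l\le k}(\tau_l-\tilde v_l)$ satisfies
$$\big\|\,\|\tilde{\mathcal E}\|_{(q)}^{1/2}\big\|_r\le C\mathcal B.$$

**Step 2: small steps.** Fix $\varepsilon=4^{j_0}$ with $j_0\in\mathbb Z$. Divide stage $k$ into two kinds of steps.

- First come $m_k=1+\lfloor|\tilde v_k|/\varepsilon\rfloor$ *deposits*, each of covariance $\tilde v_k/m_k$.
- Then come *withdrawals*. Each runs $M$ until $\operatorname{tr}\langle M\rangle$ has increased by $\varepsilon$ or time $k$ is reached. The stage ends at time $k$.

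There are almost surely finitely many steps. Let $\omega_i$ be the history of the Brownian motion during the first $i$ steps. Let $\lambda_i$ be the current value of $\langle M\rangle$ minus the total covariance deposited.

At the end of stage $k$, $\lambda$ equals $\tilde{\mathcal E}_k$. During that stage its total variation is at most
$$a_k=\operatorname{tr}\tau_k+\operatorname{tr}\tilde v_k\le2\operatorname{tr}\tau_k+\sqrt d\,|\tau_k-\tilde v_k|.$$
Thus $V:=\|\lambda\|_{(q)}\le\|\tilde{\mathcal E}\|_{(q)}+3(\sum_ka_k^q)^{1/q}$. By Step 1,
$$\|V^{1/2}\|_r\le C\mathcal B,\tag{5.1}$$
uniformly in $\varepsilon$.

**Step 3: layers.** Put $\lambda^{j_0}=\lambda$. For $j>j_0$, start from $\lambda^j_0=0$. Set $\lambda^j_i=\lambda_i$ if $|\lambda_i-\lambda^j_{i-1}|>4^j$, and call this a *refresh* of level $j$. Otherwise set $\lambda^j_i=\lambda^j_{i-1}$. Level $j$ is refreshed at most $(V/4^j)^q$ times.

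Layer $j$ is *open* from the first refresh of level $j$ onwards, and layer $j_0$ is always open. Define
$$\Theta^j_i=6\cdot4^j\,\mathrm{Id}-\lambda^j_i+\lambda^{j+1}_i$$
for open layers, and $\Theta^j_i=0$ for the others. Since $|\lambda_i^j-\lambda_i|\le4^j$, open layers satisfy
$$4^j\,\mathrm{Id}\preceq\Theta^j_i\preceq11\cdot4^j\,\mathrm{Id}.$$
For a layer that is not open, $\lambda^j_i=\lambda^{j+1}_i=0$. Telescoping therefore gives
$$\sum_j\Theta^j_i=\sum_{j\text{ open}}6\cdot4^j\,\mathrm{Id}-\lambda_i.\tag{5.2}$$

**Step 4: construction.** We generate $\omega_i$ together with vectors $D^j_i$ so that:

> $(*)$ $\omega_i$ has its original law, and given $\omega_i$ the $D^j_i$ are independent $\mathcal N(0,\Theta^j_i)$.

Start with $D^{j_0}_0\sim\mathcal N(0,6\varepsilon\,\mathrm{Id})$. Write $\zeta_k=v_k^{1/2}B^k(1)$ for independent standard Brownian motions $B^k$. Step $i$ consists of three operations.

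(i) For a deposit, add to $D^{j_0}$ the next increment, over time $1/m_k$, of $(\mathrm{Id}+H_k)v_k^{1/2}B^k$.

For a withdrawal, let $\mu$ and $\tau$ be the increments of $M$ and $\langle M\rangle$. Put $\Theta=\Theta^{j_0}_{i-1}$, so that $\tau\preceq\varepsilon\,\mathrm{Id}\preceq\Theta$. Under the original law, let $\tilde D=(\Theta-\tau)^{1/2}\Gamma$ with $\Gamma$ independent standard normal. Optional stopping gives, for $z\in\mathbb R^d$,
$$\mathbb E\big[e^{\mathrm iz\cdot(\mu+\tilde D)}\mid\omega_{i-1}\big]=e^{-z^\top\Theta z/2}\,\mathbb E\big[e^{\mathrm iz\cdot\mu+z^\top\tau z/2}\mid\omega_{i-1}\big]=e^{-z^\top\Theta z/2}.$$
So $\mu+\tilde D$ has the same conditional law as $D^{j_0}_{i-1}$. Draw $(\omega_i,\tilde D)$ from its conditional law given $\omega_{i-1}$ and $\mu+\tilde D=D^{j_0}_{i-1}$. Replace $D^{j_0}$ by $\tilde D$.

In both cases $\omega_i$ has the correct law. Given $\omega_i$, the layers remain independent centred Gaussians, and the covariance of the bottom layer has changed by $\lambda_{i-1}-\lambda_i$.

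(ii) Fill each newly opened layer $j$ with an independent $\mathcal N(0,6\cdot4^j\,\mathrm{Id})$ vector, its *opening noise*.

(iii) Let $\mathcal J$ consist of $j_0$ and all open $j$ for which level $j$ or $j+1$ was just refreshed. The other layers already have covariance $\Theta^j_i$. By (5.2), $\sum_{j\in\mathcal J}D^j$ has covariance $\sum_{j\in\mathcal J}\Theta^j_i$. Resample these layers as independent $\mathcal N(0,\Theta^j_i)$ vectors conditioned on their present sum. This restores $(*)$.

At the end of stage $k$, with the initial value of $D^{j_0}$ counted as an opening noise,
$$\sum_{l\le k}(\zeta_l-\xi_l)=\sum_jD^j-\sum(\text{opening noises})-\sum_{l\le k}H_l\zeta_l.\tag{5.3}$$
The motion $B^k$ is not used before stage $k$, when $H_k$ is already known. The last sum is therefore a martingale, and its maximum has $L^r$ norm at most $C\|\mathcal H^{1/2}\|_r$.

**Step 5: size of the layers.** At the $n$ ends of stages, the bottom layer contributes at most $Cn^{1/r}\sqrt\varepsilon$ in $L^r$. This is at most $\mathcal B$ for small $\varepsilon$.

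A layer $j>j_0$ can open only if $V>4^j$. List its opening noise and its later values as $2^j\Gamma_{j,l}$, $l=1,2,\dots$. There are at most $1+2(V/4^j)^q$ of them. Each is created at a stopping time for $(\omega_i)$. Given the history at that time, $\Gamma_{j,l}$ is centred Gaussian with covariance at most $11\,\mathrm{Id}$.

For a sufficiently large $C_0$, put
$$\chi_j=\max_l\big(|\Gamma_{j,l}|-C_0\sqrt{\log(1+l)}\big)_+,$$
with $\chi_j=0$ if the layer never opens. Gaussian tails give
$$\mathbb E\chi_j^{2r}\le C\sum_ll^{-2}\,\mathbb P(V>4^j)\le C\,\mathbb P(V>4^j).$$
Uniformly in time, these layers and their opening noises contribute at most
$$2\sum_{j:4^j<V}2^j\Big(C_0\sqrt{\log(2+2(V/4^j)^q)}+\chi_j\Big)\le C\sqrt q\,V^{1/2}+CV^{1/4}\sup_j2^{j/2}\chi_j.$$
Moreover,
$$\mathbb E\sup_j(2^{j/2}\chi_j)^{2r}\le C\sum_j2^{jr}\mathbb P(V>4^j)\le C\,\mathbb EV^{r/2}.$$
By Cauchy–Schwarz, the contribution has $L^r$ norm at most $C\sqrt q\,\|V^{1/2}\|_r$. The theorem follows from (5.1) and (5.3). ∎

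## 6. Degenerate $U$-processes

### 6.1 Introduction

Let $X_1,\dots,X_n$ be independent. A *degenerate $U$-statistic of order $p$* is a sum $W=\sum_{\#J=p}W_J$, where $W_J\in L^4$ is a function of $X_J$ and $\mathbb E_iW_J=0$ for $i\in J$. Put
$$\sigma^2=\mathbb EW^2,\qquad\mathrm{Inf}_i=\sum_{J\ni i}\mathbb EW_J^2,\qquad\delta(W)=|\mathbb EW^4-3\sigma^4|+\sum_i\mathrm{Inf}_i^2.$$
The last sum is at most $p\sigma^2\max_i\mathrm{Inf}_i$. So for bounded variances, de Jong's two conditions imply $\delta(W)\to0$.

Take such statistics $W^{(1)},\dots,W^{(d)}$, of orders $p_1,\dots,p_d$ and variances at most $1$. Put $\delta=\sum_a\delta(W^{(a)})$. The vectors $\xi_k=\big(\sum_{\max J=k}W_J^{(a)}\big)_{a\le d}$ are martingale differences, and their partial sum process $Y$ is the $U$-process.

Let $Z$ be the partial sum process of independent $\mathcal N(0,v_k)$ vectors, where $v_k=\mathbb E\xi_k\xi_k^\top$. For weighted statistics, $Z$ is the pre-limiting process of [DK].

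### 6.2 Distance from the pre-limiting process

**Theorem 6.1.**

*(a) If all orders are equal, in particular if $d=1$, then*
$$\mathcal W_4(Y,Z)\le C\delta^{1/4},\qquad\pi(Y,Z)\le C\delta^{1/5}.$$

*(b) If the orders are pairwise distinct, then*
$$\mathcal W_2(Y,Z)\le C\delta^{1/5}\sqrt{\log(2+1/\delta)}.$$

*(c) For arbitrary orders, $\mathcal W_4(Y,Z)\le C(\delta^{1/4}+\delta^{1/8})$.*

**Remark.** These bounds need fourth moments, whereas [DK] needs third moments. In return they detect cancellation. For example, take a Rademacher quadratic form whose matrix is a symmetric conference matrix divided by $n$. Then $\delta=O(1/n)$, while the term $\gamma_1$ in [DK, Section 5] grows like $n$.

*Proof.* **Step 1: parts (a) and (c).** Apply Theorem 5.1 with $H_k=0$ and $q=r=4$. Lemma 7.1 gives $\sum_k\mathbb E|\xi_k|^4\le C\delta$. Lemma 7.3 bounds $\mathbb E\|\mathcal E\|_{(4)}^2$ by $C\delta$ in case (a), and by $C(\delta+\delta^{1/2})$ in general.

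**Step 2: regularity of the cross terms.** For (b) we may assume $0<\delta\le1$, by Doob's inequality. Put $x=\delta^{1/5}$. The matrices $v_k$ are now diagonal.

Fix $a,b$ with $p_a<p_b$, and let $\mathcal X$ and $\ell$ be as in Lemma 7.3. Put $u_k=\sum_{l\le k}v_l^{aa}\le1$. Regard $\mathcal X$ as a function on $\mathbb R$ by setting $\mathcal X(u_k)=\mathcal X_k$, interpolating linearly, and extending by constants. This is consistent, because $\mathcal X_k=\mathcal X_{k-1}$ when $v_k^{aa}=0$. For $u\le u_k$, the value $\mathcal X(u)$ depends only on $X_1,\dots,X_{k-1}$.

Spread the mass $\ell((0,k])-\ell((0,k-1])$ uniformly over $[u_{k-1},u_k]$. This defines a measure $\bar\ell$ of total mass at most $C\delta$. Split $[u-s,u]$ into a run of whole cells and at most two partial cells. Lemma 7.3 then gives
$$\mathbb E|\mathcal X(u)-\mathcal X(u-s)|^4\le Cs^2\,\bar\ell([u-s,u]).$$
Integrating in $u$, we obtain
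$$\|\mathcal X-\mathcal X(\cdot-s)\|_{L^4(\Omega\times\mathbb R)}\le Cs^{3/4}\delta^{1/4}.\tag{6.1}$$

**Step 3: a predictable approximation.** For $j\ge0$, put $s_j=x2^{-j}$ and $\theta_j=x^22^{-j/4}$. Let $\mathcal X^j(u)$ be the average of $\mathcal X$ over $[u-s_j,u]$, and let $D_j=\mathcal X^{j+1}-\mathcal X^j$. Define
$$A=\mathcal X^0+\sum_{j\ge0}\operatorname{sgn}(D_j)\,(|D_j|-\theta_j)_+.$$
Each path of $\mathcal X$ is Lipschitz, so this sum has finitely many nonzero terms. We have
$$|\mathcal X-A|\le\sum_j\theta_j\le Cx^2,\qquad|\dot A|\le|\dot{\mathcal X}^0|+\sum_j|\dot D_j|\,|D_j|/\theta_j.$$
By (6.1), the $L^4$ norm of $D_j$ is at most $Cs_j^{3/4}\delta^{1/4}$. Those of $\dot D_j$ and $\dot{\mathcal X}^j$ are at most $Cs_j^{-1/4}\delta^{1/4}$. Hence
$$\|\dot A\|_{L^2(\Omega\times[0,1])}\le Cx^{-1/4}\delta^{1/4}+C\sum_js_j^{1/2}\delta^{1/2}/\theta_j\le Cx.$$

**Step 4: conclusion.** For each pair with $p_a<p_b$, let the $(b,a)$ entry of $H_k$ be $(A(u_k)-A(u_{k-1}))/v_k^{aa}$, with $0/0=0$. Let all other entries vanish. Then $H_k$ is predictable, and Cauchy–Schwarz gives $\mathbb E\mathcal H\le Cx^2$.

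The $(a,b)$ entry of $\mathcal E_k$ is $\mathcal G_k+e_k$, where $\mathcal G$ is as in Lemma 7.3 and $e_k=\mathcal X_k-A(u_k)$. We know that $|e_k|\le Cx^2$ and $\mathbb E\|e\|_{(4)}\le C$. For $q=4+\log(1/x)$, it follows that
$$\mathbb E\|e\|_{(q)}\le(Cx^2)^{1-4/q}\,\mathbb E\|e\|_{(4)}^{4/q}\le Cx^2.$$
The terms $\mathcal G$ and the diagonal entries of $\mathcal E$ have expected $4$-variation at most $C\delta^{1/2}\le Cx^2$. Theorem 5.1 with $r=2$ now gives $\mathcal W_2(Y,Z)\le C\sqrt q\,x$. ∎

### 6.3 Distance from a continuous process

**Corollary 6.2.** *Consider a sequence $Y_n$ as above, with fixed orders. Suppose that the fourth cumulants and maximal influences of the $W^{(a)}$ tend to $0$. Suppose also that $\operatorname{Cov}Y_n(t)\to v(t)$ pointwise, with $v$ continuous. Then $\mathcal W_4(Y_n,Z_\infty)\to0$, where $Z_\infty$ is the centred Gaussian martingale with covariance $v$.*

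In [DKP], the maximal influence has to tend to zero even after multiplication by $\max_J\mathbb EW_J^4/(\mathbb EW_J^2)^2$. The corollary removes this factor.

*Proof.* Apply Theorem 5.1 with $H_k=0$ and $v_k=v(k/n)-v((k-1)/n)$. Compared with Step 1 above, $\mathcal E$ acquires the deterministic term $w_k=\operatorname{Cov}Y_n(k/n)-v(k/n)$.

By monotonicity and continuity, $\max_k|w_k|\to0$. Since $\|w\|_{(1)}\le C$, we get $\|w\|_{(4)}^4\le C\max_k|w_k|^3\to0$. Finally, Doob's inequality on each cell gives
$$\mathbb E\|Z_\infty-Z_\infty(\lfloor n\cdot\rfloor/n)\|^4\le C\sum_k|v_k|^2\to0.\qquad∎$$

### 6.4 Optimality

**Proposition 6.3.** *Each of the following holds along a sequence of examples with $\delta\to0$.*

*(a) For $d=1$, any order $p$ and unit variance, $\mathcal W_1(Y,Z)\ge c\delta^{1/4}$. Along another such sequence, $\pi(Y,Z)\ge c\delta^{1/5}$.*

*(b) For $d=2$ and orders $(1,2)$, $\mathcal W_1(Y,Z)\ge c\delta^{1/5}$.*

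*Proof.* (a) Let $\varepsilon$ be small, $\vartheta\in\{1,\varepsilon\}$ and $m=\lceil\varepsilon^{-5}\rceil$. Take i.i.d. symmetric $\eta_1,\dots,\eta_m$ of variance $1/m$. Let $|\eta_i|=\varepsilon$ with probability $\vartheta/m$, and let $|\eta_i|$ equal a constant at most $m^{-1/2}$ otherwise. Multiply each $\eta_i$ by $p-1$ fresh Rademacher signs, and let $W$ be the sum. Then $\delta\le C\vartheta\varepsilon^4$.

With probability at least $\vartheta/2$, $Y$ has a jump of size $\varepsilon$. The probability that $Z$ has a jump exceeding $\varepsilon/2$ is $o(\varepsilon)$. Hence every coupling satisfies $\mathbb P(\|Y-Z\|\ge\varepsilon/4)\ge\vartheta/3$. Take $\vartheta=1$ for $\mathcal W_1$ and $\vartheta=\varepsilon$ for $\pi$.

(b) Divide i.i.d. standard normal variables into $2m$ consecutive blocks of length $m^5$, with standardised sums $\eta_j$. Put
$$W^{(1)}=(2m)^{-1/2}\sum_{j\le2m}\eta_j,\qquad W^{(2)}=m^{-3/2}\sum_{j\le m}\eta_{2j-1}\eta_{2j}.$$
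The fourth cumulant of $W^{(2)}$ is $6m^{-5}$, and $\delta\le Cm^{-5}$. Let $\nabla_jy$ be the increment of $y^{(1)}$ over block $j$, and define
$$\Phi(y)=y^{(2)}(1)-2m^{-1/2}\sum_{j\le m}\nabla_{2j-1}y\,\nabla_{2j}y.$$
Then $\Phi(Y)=0$. The variable $Z^{(2)}(1)\sim\mathcal N(0,m^{-2})$ is independent of $Z^{(1)}$, so $\mathbb P(|\Phi(Z)|\ge1/m)>0.3$.

By Markov's inequality, $\sum_j|\nabla_jZ|\le15\sqrt m$ with probability at least $0.9$. On this event, $\|Y-Z\|\le x$ implies $|\Phi(Z)|\le61x+8\sqrt m\,x^2$. This is less than $1/m$ for $x=1/(100m)$. Thus every coupling has $\mathbb P(\|Y-Z\|>1/(100m))\ge0.2$. ∎

## 7. Appendix: technical details of the proof of Theorem 6.1

### 7.1 What the fourth cumulant controls

Let $\mathfrak H_r=\bigoplus_{\#R=r}L^2(X_R)$, with $\mathfrak H_0=\mathbb R$. For $1\le r<p$, let $F_r:\mathfrak H_r\to\mathfrak H_{p-r}$ be the integral operator whose $(A,R)$ block has kernel $W_{A\cup R}$ if $A\cap R=\emptyset$, and $0$ otherwise. The next lemma refines computations of Döbler and Peccati [DP].

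**Lemma 7.1.** *For a degenerate $U$-statistic $W$ of order $p$,*
$$\sum_r|F_r^*F_r|^2+\sum_{D\ne\emptyset}\mathbb E(Q_DW)^4\le C\delta(W).$$
*In particular, $\xi_k=\mathbb E[Q_kW\mid X_1,\dots,X_k]$ satisfies $\sum_k\mathbb E\xi_k^4\le C\delta(W)$.*

*Proof.* **Step 1.** Let $U_m$ be the order-$m$ Hoeffding component of $W^2$. Then $U_0=\sigma^2$ and $U_{2p}=\sum_{J\cap K=\emptyset}W_JW_K$.

Expand $W$ in orthonormal bases of the spaces $L^2_0(X_i)$ of centred functions. This gives a symmetric tensor $f\in(\bigoplus_iL_0^2(X_i))^{\otimes p}$ with $p!\,|f|^2=\sigma^2$, which vanishes when two sites $i$ coincide. We use the identity [NP, Section 5.2]
$$(2p)!\,|f\tilde\otimes f|^2=2(p!)^2|f|^4+(p!)^2\sum_{r=1}^{p-1}\binom pr^2|f\otimes_rf|^2.$$
Here $\tilde\otimes$ is the symmetrised product and $\otimes_r$ is contraction of $r$ indices. The quantity $|f\otimes_rf|^2$ is a constant multiple of $|F_r^*F_r|^2$.

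Removing from $f\tilde\otimes f$ the entries with a repeated site turns the left side into $\mathbb EU_{2p}^2$. Symmetrisation is a contraction, so this removes at most
$$C\sum_{J\cap K\ne\emptyset}\mathbb EW_J^2\,\mathbb EW_K^2\le C\sum_i\mathrm{Inf}_i^2.$$
Therefore
$$\mathbb EU_{2p}^2\ge2\sigma^4+c\sum_r|F_r^*F_r|^2-C\sum_i\mathrm{Inf}_i^2.\tag{7.1}$$
Since $\mathbb EW^4=\sum_m\mathbb EU_m^2$, it follows that
$$\sum_{0<m<2p}\mathbb EU_m^2+\sum_r|F_r^*F_r|^2\le C\delta(W).\tag{7.2}$$

**Step 2.** Let $W_i'$ be $W$ with $X_i$ resampled. Exchangeability gives
$$\mathbb E(W_i'-W)^4=8\mathbb E[W^3Q_iW]-6\mathbb E[W^2Q_i(W^2)].$$
Summing over $i$ and using Jensen's inequality,
$$\sum_i\mathbb E(Q_iW)^4\le\sum_m(8p-6m)\,\mathbb EU_m^2.\tag{7.3}$$
By (7.1) and (7.2), the right side is at most $C\delta(W)$. It is also at most $8p\,\mathbb EW^4$.

Given $X_D$, the variable $Q_DW$ is degenerate of order $p-\#D$ in the remaining coordinates. Applying (7.3) conditionally yields
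$$\sum_{i\notin D}\mathbb E(Q_iQ_DW)^4\le8p\,\mathbb E(Q_DW)^4.$$
Induction on $\#D$ completes the proof. ∎

### 7.2 A variation inequality

For an integer interval $I=(k,l]$, write $\Xi(I)=\Xi_l-\Xi_k$.

**Lemma 7.2.** *Let $\Xi_k=\sum_{\#M=m}Q_Mh_{M,k}$, where $h_{M,k}$ is a real function of $X_M$. Suppose that $\sum_Mh_M(I)^2\le\omega(X;I)$, where $\omega(X;\cdot)$ is superadditive. Then*
$$\mathbb E\|\Xi\|_{(4)}^2\le C_m\,\mathbb E\omega(X;[n]),\qquad\mathbb E\,\Xi(I)^4\le C_m\,\mathbb E\omega(X;I)^2.$$

*Proof.* Let $X'$ be an independent copy of $X$, and let $X^T$ use $X_i'$ for $i\in T$ and $X_i$ otherwise. Put $\nabla h_M=\sum_{T\subseteq M}(-1)^{\#T}h_M(X^T)$, so that $Q_Mh_M=\mathbb E^X\nabla h_M$. Swapping $X_i$ and $X_i'$ changes the sign of $\nabla h_M$ if $i\in M$, and leaves it unchanged otherwise. By Jensen's inequality, we may therefore replace $\Xi$ by
$$\Xi'=\sum_M\nabla h_M\prod_{i\in M}\varepsilon_i,$$
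with independent Rademacher signs $\varepsilon_i$.

Condition on $(X,X')$. The variance of $\Xi'(I)$ is then at most
$$\bar\omega(I)=4^m2^{-n}\sum_{T\subseteq[n]}\omega(X^T;I),$$
which is superadditive. Hypercontractivity gives $\|\Xi'(I)\|_8\le C\bar\omega(I)^{1/2}$. As each $X^T$ has the law of $X$, the second claim follows.

For the first claim, normalise so that $\bar\omega([n])=1$. Place $\Xi_k'$ at time $\bar\omega((0,k])$ and interpolate linearly. Increments over time $t$ then have $L^8$ norm at most $C\sqrt t$. Kolmogorov's criterion bounds the $\frac14$-Hölder seminorm in $L^8$, and this seminorm dominates the $4$-variation. Undo the normalisation and take expectations. ∎

### 7.3 The quadratic covariation

Let $W,W'$ be degenerate $U$-statistics of orders $p\le p'$, with martingale differences $\xi_k,\xi_k'$. Put $\delta=\delta(W)+\delta(W')$, $\sigma^2=\mathbb EW^2$ and $v(I)=\sum_{k\in I}\mathbb E\xi_k^2$.

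**Lemma 7.3.** *There is a decomposition*
$$\sum_{l\le k}(\xi_l\xi_l'-\mathbb E\xi_l\xi_l')=\mathcal G_k+\mathcal X_k,\qquad\mathbb E\|\mathcal G\|_{(4)}^2\le C\delta.$$
*If $p=p'$, then $\mathcal X=0$. If $p<p'$, then $\mathcal X_k$ is a function of $X_1,\dots,X_{k-1}$, and*
$$\mathbb E\|\mathcal X\|_{(4)}^2\le C\sigma^2\delta^{1/2},\qquad\mathbb E\mathcal X(I)^4\le v(I)^2\ell(I),$$
*for a deterministic superadditive $\ell$ with $\ell([n])\le C\delta$.*

*Proof.* **Step 1: expansion.** We must sum $W_JW'_K$ over pairs with $\max J=\max K$. Put $A=J\setminus K$ and $B=K\setminus J$. Expanding $\prod_{i\in J\cap K}(Q_i+\mathbb E_i)$ and using degeneracy gives
$$W_JW_K'=\sum_{S\sqcup R=J\cap K}Q_{A\cup B\cup S}\,\mathbb E_R[W_JW_K'].$$
The terms with $A=B=S=\emptyset$ make up the mean. Group the remaining terms by the sizes $(a,b,s,r)$ of $A,B,S,R$, and fix one group.

For disjoint $A,S$, define $w_{A,S}\in\mathfrak H_r$ as follows. Its $R$-component is $W_{A\cup S\cup R}$, viewed as a function of $X_R$, provided that $R\cap(A\cup S)=\emptyset$ and $\max A<\max(S\cup R)$. Otherwise the component is zero. We use the convention $\max\emptyset=0$. Define $w'_{B,S}$ in the same way from $W'$.

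Let $P=P_{I,S}$ project onto the components with $\max(S\cup R)\in I$. The group has the form in Lemma 7.2, with
$$h_M(I)=\sum_{A\sqcup B\sqcup S=M}\langle w_{A,S},Pw'_{B,S}\rangle.$$
Put $\mathsf T_S=\sum_Aw_{A,S}\otimes w_{A,S}$, and define $\mathsf T_S'$ likewise. Then
$$\sum_Mh_M(I)^2\le C\sum_S\operatorname{tr}(P\mathsf T_SP\mathsf T_S')\le C\sum_S|P\mathsf T_SP|\,|P\mathsf T_S'P|=:\omega(I).$$
The functions $I\mapsto|P\mathsf T_SP|^2$ and $I\mapsto|P\mathsf T_S'P|^2$ are superadditive. By Cauchy–Schwarz, so is $\omega$.

**Step 2: the operators $\mathsf T_S$.** We claim that, if $a+s\ge1$, then
$$\sum_S\mathbb E|\mathsf T_S|^2=\sum_{S,A,\tilde A}\mathbb E\langle w_{A,S},w_{\tilde A,S}\rangle^2\le C\delta(W).\tag{7.4}$$
Let $D=S\cup(A\cap\tilde A)$.

Suppose first that $D\ne\emptyset$. The two vectors are independent given $X_D$, so the term is at most
$$\mathbb E\Big[\mathbb E^{X_D}|w_{A,S}|^2\;\mathbb E^{X_D}|w_{\tilde A,S}|^2\Big].$$
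Degeneracy gives $\sum_{J\supseteq D}\mathbb E^{X_D}W_J^2=\mathbb E^{X_D}(Q_DW)^2$. Hence the terms with a given $D$ sum to at most $C\mathbb E(Q_DW)^4$. Lemma 7.1 bounds the total over $D$.

Now suppose that $D=\emptyset$. Then $s=0$, $1\le r<p$, and the two vectors are independent. These terms sum to at most $|\mathbb E\mathsf T_\emptyset|^2=|\hat F^*\hat F|^2$. Here $\hat F$ is $F_r$ with the blocks $\max A\ge\max R$ deleted. By Macaev's theorem [GK, Chapter III], block triangular truncation is bounded on the Schatten class $S_4$, with an absolute constant. Thus $|\hat F^*\hat F|^2\le C|F_r^*F_r|^2$, and Lemma 7.1 proves (7.4).

**Step 3: conclusion.** Let $\mathcal G$ collect the groups with $a+s\ge1$. Since $b\ge a$, the bound (7.4) applies to both $W$ and $W'$. Hence $\mathbb E\omega([n])\le C\delta$, and Lemma 7.2 bounds $\mathcal G$.

The only other group has $a=s=0$ and $b=p'-p\ge1$. Call it $\mathcal X$. Its $k$th increment depends only on variables $X_B$ with $\max B<k$. In this group $w_{\emptyset,\emptyset}$ is deterministic and $|P\mathsf T_\emptyset P|=v(I)$. Thus $\omega(I)=Cv(I)|P\mathsf T'_\emptyset P|$. Lemma 7.2 and (7.4) for $W'$ give both bounds on $\mathcal X$, with $\ell(I)=C\,\mathbb E|P\mathsf T_\emptyset'P|^2$. ∎
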